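\documentclass[12pt]{article}
\usepackage{amsmath,enumerate,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\Sym{{\rm Sym}}
\def\calU{{\mathcal U}}
\def\calS{{\mathcal S}}
\def\eps{{\varepsilon}}
\DeclareMathOperator{\tr}{tr}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\step}[1]{\medskip\noindent\underline{Step #1:}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{A Liouville theorem without conformal invariance for continuous viscosity solutions of conformal Hessian equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a Liouville theorem for continuous viscosity solutions of $F(A^u)=1$, where $A^u$ is the conformal Hessian and the elliptic operator $F$ need not be a function of the eigenvalues. In general such an equation has neither M\"obius symmetry nor a variational structure. Our class of operators contains all non-degenerate elliptic G\aa rding polynomials, among them the real, complex and quaternionic $\sigma_k$, as well as Hessian quotients and some non-concave Isaacs operators. All entire solutions are standard bubbles if and only if the closed cone of $F$ contains no matrix with eigenvalues $(1,-1,\ldots,-1)$. Schoen's Harnack inequality holds without this cone condition. The proofs rest on a maximum principle for the gradient and do not use moving spheres.
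\end{abstract}

\tableofcontents

\section{Introduction}

This paper is concerned with entire continuous viscosity solutions of
\begin{equation}
F(A[w])=1,\qquad A[w]\in\calU,\qquad w>0, \label{Eq:Main}
\end{equation}
where $n\ge2$, $\calU$ is an open cone in the space $\Sym_n$ of symmetric $n\times n$ matrices, $F\in C^0(\bar\calU)$, and
\[
A[w]=w\nabla^2w-\tfrac12|\nabla w|^2I .
\]
For $n\ge3$ and $w=u^{-\frac2{n-2}}$, the matrix $A[w]$ is the conformal Hessian $A^u$, that is, the Schouten tensor of $w^{-2}|dx|^2$. We write $\ip AB=\tr(AB)$, reserve the letter $\omega$ for unit vectors, and impose the following conditions.
\begin{enumerate}[(i)]
\item $F$ is positive and locally Lipschitz in $\calU$, vanishes on $\partial\calU$, and
\begin{equation}
I\in\calU,\qquad F(I)=1,\qquad F(tA)=tF(A)\quad\text{for }t>0. \label{Eq:Hom}
\end{equation}
\item $(F,\calU)$ is degenerate elliptic:
\begin{equation}
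A+N\in\calU\ \text{ and }\ F(A+N)\ge F(A)\quad\text{for }A\in\calU,\ N\ge0. \label{Eq:Ell}
\end{equation}
\item For almost every $A\in\calU$,
\begin{equation}
\tr DF(A)\ge1\qquad\text{and}\qquad\ip{DF(A)}{A^2}\ge F(A)^2. \label{Eq:Mom}
\end{equation}
\item There is $\delta\in(0,1]$ such that, for almost every $A\in\calU$ and all $\omega$,
\begin{equation}
\ip{DF(A)}{I+\omega\otimes\omega}\ge1+\delta. \label{Eq:Nondeg}
\end{equation}
\end{enumerate}
We do not assume that $F(A)$ depends only on the eigenvalues of $A$, which is the condition for \eqref{Eq:Main} to be conformally invariant \cite{LiLi03}. Nor do we assume concavity or uniform ellipticity. For functions of the eigenvalues, the inequalities \eqref{Eq:Mom} are familiar from curvature flows; see e.g. \cite{AMZ}.

The main examples, verified in Section \ref{Sec:Liou}, are these.
\begin{enumerate}[(a)]
\item $F=\mathfrak g^{1/k}$, where $\mathfrak g$ is a \emph{non-degenerate G\aa rding--Dirichlet polynomial} of degree $k$. By this we mean a homogeneous polynomial on $\Sym_n$ such that $\mathfrak g(I)=1$, $D\mathfrak g(I)>0$, the roots of $t\mapsto\mathfrak g(A+tI)$ are real for every $A$, and the component $\calU$ of $\{\mathfrak g\neq0\}$ containing $I$ contains all positive definite matrices. Instances are $\sigma_k(A)$, $\sigma_k$ of the complex or quaternionic Hermitian part of $A$, and mixed discriminants of $A$ with fixed positive definite matrices, suitably normalized.
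\item The normalized quotients $(\sigma_k/\sigma_l)^{1/(k-l)}$, $0\le l<k\le n$, on the cone of $\sigma_k$.
\item Isaacs operators $F(A)=\inf_\alpha\sup_\beta\ip{S_{\alpha\beta}}{A}$ with $\tr S_{\alpha\beta}=1$ and $S_{\alpha\beta}\ge\delta I$, on $\calU=\{F>0\}$.
\end{enumerate}
For every $F$, equation \eqref{Eq:Main} is solved by the standard bubbles
\begin{equation}
w(x)=\lambda+\frac{|x-c|^2}{2\lambda},\qquad\lambda>0,\ c\in\RR^n. \label{Eq:Bubble}
\end{equation}

Whether there are other entire solutions has been much studied for conformally invariant equations. For the trace, the answer is due to Obata \cite{Obata}, Gidas, Ni and Nirenberg \cite{GNN} and, with no assumption at infinity, Caffarelli, Gidas and Spruck \cite{CGS}. Results for $\sigma_k$ were obtained by Viaclovsky \cite{Viac} and by Chang, Gursky and Yang \cite{CGY}. General functions of the eigenvalues were treated by Li and Li \cite{LiLi03,LiLi05} for $C^2$ solutions. Li, Nguyen and Wang \cite{LNW} raised the question for continuous viscosity solutions and answered it for limits of $C^{1,1}$ solutions. Chu, Li and Li \cite{CLL} found the optimal condition on the cone, again for $C^{1,1}$ solutions. These works use either a divergence structure or the comparison of a solution with its reflections or Kelvin transforms. Neither is available for \eqref{Eq:Main}.

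We work instead with the function
\begin{equation}
P(x)=\max_{p\in\partial w(x)}\frac{1+\frac12|p|^2}{w(x)}. \label{Eq:P}
\end{equation}
Here $\partial w$ is Clarke's generalized gradient, which makes sense because continuous viscosity solutions are locally Lipschitz (Lemma \ref{Lem:Lip}). For the bubble \eqref{Eq:Bubble}, $P\equiv1/\lambda$. Our first two results are local.

\begin{theorem}[Strong maximum principle]\label{Thm:SMP}
Let $(F,\calU)$ satisfy (i)--(iv) and let $w$ be a continuous viscosity solution of \eqref{Eq:Main} in a convex open set $\Omega\subset\RR^n$, $n\ge2$. Suppose that $P$ attains its maximum at $x_0\in\Omega$ and that $\Omega$ contains the ball of radius $4\sqrt{2w(x_0)/P(x_0)}$ about $x_0$. Then $w$ has the form \eqref{Eq:Bubble} in $\Omega$.
\end{theorem}

\begin{theorem}[Harnack inequality]\label{Thm:Harnack}
Let $n\ge2$ and let $(F,\calU)$ satisfy (i)--(iv). There is a constant $C$, depending only on $(F,\calU)$, such that every continuous viscosity solution of \eqref{Eq:Main} in $B_\varrho$ satisfies
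\begin{equation}
P(0)\le C\varrho^{-2}\sup_{B_\varrho}w. \label{Eq:Harnack}
\end{equation}
\end{theorem}

Since $P\ge1/w$, it follows that $\sup_{B_\varrho}u\cdot\inf_{B_{2\varrho}}u\le C\varrho^{2-n}$ for solutions of $F(A^u)=1$ in $B_{2\varrho}$, $n\geq 3$. This inequality is due to Schoen for the Yamabe equation, and to Li and Li \cite{LiLi03,LiLi05} for classical solutions of conformally invariant equations.

The main result of the paper is the following.

\begin{theorem}[Liouville theorem]\label{Thm:Liouville}
Let $n\ge2$ and let $(F,\calU)$ satisfy (i)--(iv). Every continuous viscosity solution of \eqref{Eq:Main} in $\RR^n$ has the form \eqref{Eq:Bubble} if and only if
\begin{equation}
2\,\omega\otimes\omega-I\notin\bar\calU\quad\text{for every unit vector }\omega. \label{Eq:Cone}
\end{equation}
\end{theorem}

Nothing is assumed about $w$ at infinity. For $O(n)$-invariant cones, \eqref{Eq:Cone} is the condition of \cite{CLL}. The theorem appears to be new even for linear $F$. In that case it says that, for $s_i>0$ with $\sum s_i=1$, the positive entire solutions of
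\[
w\sum_is_i\,\partial_i^2w=1+\tfrac12|\nabla w|^2
\]
are all bubbles exactly when $\max s_i<\frac12$. The choice $s_i=\frac1n$, $n\ge3$, gives the theorem of Caffarelli, Gidas and Spruck.

\begin{corollary}\label{Cor:Garding}
Let $n\ge3$ and let $\mathfrak g$ be as in (a), with $D\mathfrak g(I)$ a multiple of $I$. Then every entire continuous viscosity solution of $\mathfrak g(A[w])=1$, $A[w]\in\calU$, has the form \eqref{Eq:Bubble}.
\end{corollary}

These are the $I$-central operators of Harvey and Lawson \cite{HL24}. The condition holds whenever $\mathfrak g$ is invariant under a subgroup of $O(n)$ acting irreducibly on $\RR^n$. For example, on $\CC^m$ with $m\ge2$, the only positive viscosity solutions of
\[
\det\big(w\,w_{i\bar j}-|\partial w|^2\delta_{ij}\big)=1,\qquad\big(w\,w_{i\bar j}-|\partial w|^2\delta_{ij}\big)>0,
\]
where $|\partial w|^2=\sum|w_{z_i}|^2$, are $w=\lambda+|z-c|^2/\lambda$.

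Theorem \ref{Thm:Liouville} answers the question of \cite{LNW} for those conformally invariant operators which satisfy (i)--(iv). It does not cover every operator considered in \cite{LNW,CLL}, where (iii) is not assumed. Condition (iv) cannot be omitted. Indeed, for $n\ge3$ the second smallest eigenvalue satisfies (i)--(iii) and \eqref{Eq:Cone}. The $C^{1,1}$ function equal to $1+\frac12|x|^2$ for $|x|\le\sqrt2$ and to $\sqrt2|x|$ elsewhere solves the corresponding equation almost everywhere, hence in the viscosity sense. It violates the conclusions of both Theorem \ref{Thm:Harnack} and Theorem \ref{Thm:Liouville}.

For the Yamabe equation, the function $P$ is implicit in Obata's argument and is used explicitly by Wang \cite{Wang} and by Ciraolo, Farina and Polvara \cite{CFP}. Liouville theorems and Harnack inequalities have recently been obtained without the Kelvin transform for critical quasilinear equations, by Zhang \cite{Zhang}, Le \cite{Le}, and Wu, Yan and Zhu \cite{WYZ}. The last of these also proceeds from a scalar maximum principle to a Harnack estimate and then to the classification.

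Our starting point is that, for smooth $F$ and $w$ and at a critical point of $P$, the quantity $\ip{DF}{\nabla^2P}$ is a positive multiple of
\[
\ip{DF}{A^2}-1+\tfrac12|\nabla w|^2(\tr DF-1),
\]
which is non-negative by \eqref{Eq:Mom}. It vanishes on bubbles, so there is no room for a cut-off function. The key step is Proposition \ref{Prop:Near}: if $P$ is almost maximal at one point, however far out in the tail of a bubble, then $w$ is close to that bubble all the way back to its center. This lets us pass to larger and larger scales without any loss in $P$.

In Section \ref{Sec:Local} we prove Theorems \ref{Thm:SMP} and \ref{Thm:Harnack}. In Section \ref{Sec:Liou} we prove Theorem \ref{Thm:Liouville} and verify the examples.

\section{The strong maximum principle and the Harnack inequality}\label{Sec:Local}

Throughout this section, $n\ge2$ and (i)--(iv) hold. We extend $F$ by zero outside $\calU$, which gives a continuous non-decreasing function on $\Sym_n$. To allow for rescaling, we consider
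\begin{equation}
F(A[w])=\tau,\qquad\tau>0\text{ a constant}. \label{Eq:Tau}
\end{equation}

\begin{definition}[Viscosity solutions]
A positive function $w\in C^0(\Omega)$ is a solution of \eqref{Eq:Tau} if $F(A[\varphi](x))\ge\tau$ whenever $\varphi\in C^2$ touches $w$ locally from above at $x$, and $F(A[\varphi](x))\le\tau$ whenever $\varphi\in C^2$ touches $w$ locally from below at $x$.
\end{definition}

This agrees with the notion used in \cite{LNW}. Equation \eqref{Eq:Tau} is invariant under translations and under
\begin{equation}
w\mapsto\lambda^{-1}w(\lambda\,\cdot),\qquad\text{which changes $P$ into }\lambda P(\lambda\,\cdot). \label{Eq:Scale}
\end{equation}

We use two standard tools. The first is the generalized gradient $\partial f(x)$ of a locally Lipschitz function \cite[Chapter 2]{Clarke}. It is the convex hull of the limits of $\nabla f(x_j)$, where $x_j\to x$ avoids any given null set, and it has a closed graph. It satisfies the mean value theorem: $f(y)-f(x)=p\cdot(y-x)$ for some $z\in[x,y]$ and $p\in\partial f(z)$. In particular $P$ is upper semicontinuous.

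The second is the theorem on sums \cite[Theorem 3.2]{CIL}. If $f_1,f_2$ are continuous, $\varphi$ is $C^2$, and $f_1(y)-f_2(x)-\varphi(y,x)$ has a local maximum at $(y,x)$, then for every $\nu>0$ there are limiting jets $(\nabla_y\varphi,Y)\in\bar J^{2,+}f_1(y)$ and $(-\nabla_x\varphi,X)\in\bar J^{2,-}f_2(x)$ with ${\rm diag}(Y,-X)\le\nabla^2\varphi+\nu(\nabla^2\varphi)^2$.

We begin with some consequences of the structural conditions. Let $\calS_\tau$ be the set of pairs $(A,T)$ such that $F(A)=\tau$ and $T=S/\tr S$ for some $S\in\partial F(A)$. Then $T\ge0$ and $\tr T=1$.

\begin{lemma}\label{Lem:Struct}
If $(A,T)\in\calS_\tau$ and $B=A-\tau I$, then there is $b\in[0,1)$ such that
\begin{equation}
\ip TB=-\tau b,\qquad\ip T{B^2}\ge\tau^2b,\qquad T\ge(\delta-2b)I. \label{Eq:TB}
\end{equation}
Moreover, for $t\ge0$,
\begin{equation}
F(A+tI)\ge F(A)+t\ \text{ if }A\in\bar\calU,\qquad F(I-t\,\omega\otimes\omega)\le(1-\delta t)^+. \label{Eq:Finite}
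\end{equation}
\end{lemma}

\begin{proof}
Euler's identity $\ip{DF}A=F$ and the inequalities \eqref{Eq:Mom}, \eqref{Eq:Nondeg} are linear in $DF$, so they hold for every $S\in\partial F(A)$. They give \eqref{Eq:TB} with $b=1-1/\tr S$. The first part of \eqref{Eq:Finite} follows from $\tr S\ge1$, the mean value theorem and continuity. For the second we may assume that $I-t\,\omega\otimes\omega\in\calU$. The segment from $I$ to
\[
\frac{I-t\,\omega\otimes\omega}{1+t}=I-\frac t{1+t}(I+\omega\otimes\omega)
\]
then lies in $\calU$. By \eqref{Eq:Nondeg}, the value of $F$ at its end is at most $\frac{1-\delta t}{1+t}$.
\end{proof}

The next proof combines the method of Ishii and Lions \cite{IL} with a change of the unknown; compare \cite{LNW18}.

\begin{lemma}\label{Lem:Lip}
Solutions of \eqref{Eq:Tau} are locally Lipschitz.
\end{lemma}

\begin{proof}
We may assume that $w$ is a solution near $\bar B_2$. Let $m=\frac12\min_{\bar B_2}w$ and $\psi=\ln(w-m)$. In the viscosity sense,
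\[
F\big(\nabla^2\psi+\nabla\psi\otimes\nabla\psi-a(\psi)|\nabla\psi|^2I\big)=k(\psi),
\]
where $a(t)=\frac{e^t}{2(m+e^t)}$ and $k(t)=\frac\tau{e^t(m+e^t)}$. Note that $a'>0$. Let $\ell(y)=L/(1-|y|^2)$. We claim that, for large $L$,
\[
\psi(y)-\psi(x)-\ell(y)|x-y|\le0\quad\text{for }|y|<1,\ |x|\le2 .
\]
Otherwise, by uniform continuity, the left side has a positive maximum. At a maximum point put $d=|x-y|>0$ and $\Delta=\psi(y)-\psi(x)$. Then $\ell d<\Delta\le C$, so $|x|<2$. Here and below, constants are independent of $L$.

We have $|\nabla\ell|\le C\ell^2/L$ and $|\nabla^2\ell|\le C\ell^3/L^2$. The theorem on sums, tested on vectors of the form $(v,v)$, gives $(\xi,Y)\in\bar J^{2,+}\psi(y)$ and $(\zeta,X)\in\bar J^{2,-}\psi(x)$ with
\[
|\zeta|=\ell,\qquad|\xi-\zeta|=d|\nabla\ell|\le C\Delta\ell/L,\qquad Y-X\le C\Delta\ell^2L^{-2}I .
\]
The corresponding arguments $N_y$, $N_x$ of $F$ therefore satisfy
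\[
N_x-N_y\ge\big(a(\psi(y))-a(\psi(x))-C\Delta/L\big)\ell^2I\ge c\Delta L^2I
\]
for some $c>0$ and all large $L$. Since $F(N_y)\ge k(\psi(y))>0$, \eqref{Eq:Finite} yields $k(\psi(x))\ge k(\psi(y))+c\Delta L^2$. This is impossible for large $L$.
\end{proof}

The following lemma takes the place of differentiating the equation. It is a form of the weak Bernstein method of Barles \cite{Barles}, in which we keep the exact quadratic term in the Hessian. Let
\[
H(x,s,p)=\tfrac\theta2|p|^2+\beta\,x\cdot p+h(x,s),
\]
where $\theta>0$, $\beta\in\RR$ and $h$ is smooth. Given $(x,s,p)$ with $s>0$, and $A\in\Sym_n$, put
\[
M=\frac{A+\frac12|p|^2I}{s},\qquad E=h_{xx}+h_{xs}\otimes p+p\otimes h_{xs}+h_{ss}\,p\otimes p,
\]
and
\begin{equation}
\begin{split}
Q(A)={}&\theta sM^2+\big[s(2\beta+h_s)+h-\tfrac\theta2|p|^2\big]M\\
&+sE-\big[(\beta+h_s)|p|^2+p\cdot h_x\big]I.
\end{split}\label{Eq:Q}
\end{equation}

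\begin{lemma}\label{Lem:Bern}
Let $w$ solve \eqref{Eq:Tau} near $\hat x$. Assume that $H(x,w(x),p)\le0$ for all $x$ near $\hat x$ and $p\in\partial w(x)$, with equality at $\hat x$ for some $p$. Then there is $p\in\partial w(\hat x)$ with $H(\hat x,w(\hat x),p)=0$ such that, for $Q$ taken at $(\hat x,w(\hat x),p)$,
\begin{equation}
\inf_{(A,T)\in\calS_\tau}\frac{\ip T{Q(A)}}{1+\ip T{A^2}}\le0. \label{Eq:Bern}
\end{equation}
\end{lemma}

\begin{proof}
Subtracting $|x-\hat x|^4$ from $h$ does not change $Q$ at $\hat x$. We may thus assume that $H(x,w(x),p)\le-|x-\hat x|^4$ for $p\in\partial w(x)$ and $x$ in a closed ball $D$ about $\hat x$. Write $s=w(\hat x)$.

\step1 We double the variables.

For small $\eps>0$ let $W(y)=w(y)+\eps h(y,w(y))$ and $\ell=1+\eps\beta$. Let
\[
\Phi(x,y)=W(y)-w(x)-\frac{|y-\ell x|^2}{2\eps\theta}
\]
attain its maximum $m_\eps$ over $D\times D$ at $(x_\eps,y_\eps)$. If $w$ is differentiable at an interior point $z$ of $D$, then
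\[
\Phi\big(z,z+\eps(\theta\nabla w(z)+\beta z)\big)=\eps H(z,w(z),\nabla w(z))+o(\eps).
\]
As $H$ is convex in $p$, there are such points at which $H(z,w(z),\nabla w(z))$ is arbitrarily close to $0$. Hence $\liminf m_\eps/\eps\ge0$.

Let $p_\eps=(y_\eps-\ell x_\eps)/(\eps\theta)$. By the mean value theorem, there are $z_\eps\in[x_\eps,y_\eps]$ and $q_\eps\in\partial w(z_\eps)$ with
\[
m_\eps/\eps=\tfrac\theta2|q_\eps|^2+\beta x_\eps\cdot q_\eps+h(y_\eps,w(y_\eps))-\tfrac\theta2|p_\eps-q_\eps|^2 .
\]
It follows that $p_\eps$ is bounded, $|y_\eps-x_\eps|=O(\eps)$, and
\[
m_\eps/\eps=H(z_\eps,w(z_\eps),q_\eps)-\tfrac\theta2|p_\eps-q_\eps|^2+O(\eps).
\]
So, along a sequence $\eps\to0$, we have $x_\eps,y_\eps\to\hat x$, $p_\eps\to p\in\partial w(\hat x)$, $H(\hat x,s,p)=0$ and $m_\eps=o(\eps)$. The last relation reads
\begin{equation}
w(x_\eps)-w(y_\eps)=\eps\big(h(\hat x,s)-\tfrac\theta2|p|^2\big)+o(\eps). \label{Eq:wxy}
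\end{equation}

\step2 We join the two jets by a path of matrices.

Apply the theorem on sums to $W$ and $w(\cdot/\ell)$. We obtain $(p_\eps,Y)\in\bar J^{2,+}W(y_\eps)$ and $(\ell p_\eps,\ell^2X)\in\bar J^{2,-}w(x_\eps)$ with
\[
\xi^TY\xi-\zeta^TX\zeta\le\frac{1+\eps}{\eps\theta}|\xi-\zeta|^2\quad\text{for all }\xi,\zeta\in\RR^n .
\]
Let $\theta'=\theta/(1+2\eps)$. Taking $\zeta=0$ shows that $\eps\theta'Y<I$. Thus $M(t)=Y(I-t\theta'Y)^{-1}$ is defined for $0\le t\le\eps$, and $M'=\theta'M^2$. Taking $\xi=(I-\eps\theta'Y)^{-1}\zeta$ shows that $X\ge M(\eps)$.

For small $\eps$, $W$ is an increasing function of $w$. The chain rule gives a jet $(\tilde p,N)\in\bar J^{2,+}w(y_\eps)$ with
\[
p_\eps=\tilde p+\eps(h_x+h_s\tilde p),\qquad Y=(1+\eps h_s)N+\eps E,
\]
where $h_x$, $h_s$ and $E$ are evaluated at $(y_\eps,w(y_\eps),\tilde p)$. Let $\alpha(t)$ and $\Xi(t)$ be the affine functions of $t$ determined by
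\begin{align*}
\alpha(0)&=\frac{w(y_\eps)}{1+\eps h_s},&\Xi(0)&=-\eps\alpha(0)E-\tfrac12|\tilde p|^2I,\\
\alpha(\eps)&=\ell^2w(x_\eps),&\Xi(\eps)&=-\tfrac12\ell^2|p_\eps|^2I,
\end{align*}
and put $A(t)=\alpha(t)M(t)+\Xi(t)$. The two viscosity inequalities and the ellipticity give
\[
F(A(0))\ge\tau\ge F(A(\eps)).
\]
There exist $t\in[0,\eps]$ and $T$ with
\begin{equation}
(A(t),T)\in\calS_\tau\qquad\text{and}\qquad\ip T{A'(t)}\le0. \label{Eq:Cross}
\end{equation}
Indeed, otherwise the mean value theorem and the closedness of the graph of $\partial F$ would make $F(A(\cdot))$ strictly increasing near each point where it equals $\tau$. This is incompatible with its values at $0$ and $\eps$.

\step3 We let $\eps\to0$.

We have $A'=\theta'\alpha M^2+\alpha'M+\Xi'$. Uniformly in $t$, $\alpha\to s$ and $\Xi\to-\frac12|p|^2I$. Moreover, by \eqref{Eq:wxy} and the definitions,
\[
\alpha'\to s(2\beta+h_s)+h-\tfrac\theta2|p|^2,\qquad\Xi'\to sE-\big[(\beta+h_s)|p|^2+p\cdot h_x\big]I .
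\]
Substitute $M=(A-\Xi)/\alpha$ and use the Cauchy--Schwarz inequality $|\tr(TAZ)|\le|Z|\ip T{A^2}^{1/2}$. This gives
\[
\ip T{A'}=\ip T{Q(A)}+o(1)\big(1+\ip T{A^2}\big),
\]
and \eqref{Eq:Bern} follows from \eqref{Eq:Cross}.
\end{proof}

We also need a strong comparison principle with the explicit functions
\[
V_\tau(x)=\tau+\tfrac12|x|^2,\qquad A[V_\tau]=\tau I,
\]
including the limiting case $\tau=0$. The proof uses Hopf's barrier, as in \cite{CLN,LNW}.

\begin{lemma}\label{Lem:Touch}
Let $\Omega$ be open and connected, and let $w_j$ solve $F(A[w_j])=\tau_j>0$ in $\Omega$. Suppose that $\tau_j\to\tau\ge0$ and $w_j\to v$ locally uniformly. If $v\le V_\tau$ in $\Omega$, with equality at a point where $V_\tau>0$, then $v\equiv V_\tau$.
\end{lemma}

\begin{proof}
Suppose not. The set $\Omega\cap\{V_\tau>0\}$ is connected. Hence it contains a closed ball $\bar B_\varrho(z)$ on which $v<V_\tau$, except for equality at one boundary point $\hat x=z+\varrho\omega$. Let $\phi=e^{-K|x-z|^2}-e^{-K\varrho^2}$. For large $K$ there is $a>0$, of order $Ke^{-K\varrho^2}$, such that
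\[
V_\tau\nabla^2\phi-(x\cdot\nabla\phi)I>a\big(\tfrac2\delta\,\omega\otimes\omega-I\big)\quad\text{at }\hat x .
\]
Choose a small closed ball $D$ about $\hat x$, and then $\mu>0$ small. For all constants $\nu$ with $|\nu|\le2\max_D\phi$, we have in $D$
\begin{align*}
A[V_\tau-\mu(\phi-\nu)]&=\tau I-\mu\big(V_\tau\nabla^2\phi+(\phi-\nu-x\cdot\nabla\phi)I\big)+O(\mu^2)\\
&\le(\tau+\mu a)I-\tfrac{2\mu a}\delta\,\omega\otimes\omega .
\end{align*}
By \eqref{Eq:Finite}, the value of $F$ on this matrix is at most $(\tau-\mu a)^+$.

For small $\mu$, the function $v-V_\tau+\mu\phi$ is negative on $\partial D$, zero at $\hat x$, and at most $\mu\max_D\phi$. So, for large $j$, one of the functions $V_\tau-\mu(\phi-\nu)$ above touches $w_j$ from above inside $D$. Thus $0<\tau_j\le(\tau-\mu a)^+$, which contradicts $\tau_j\to\tau$.
\end{proof}

\subsection{Proof of the strong maximum principle}

The main estimate says that, under a one-sided gradient bound, an almost tangency with $V_\tau$ propagates to the center of $V_\tau$. It is essential that it be uniform as $\tau\to0$.

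\begin{proposition}\label{Prop:Inward}
For every $r_0\in(0,1)$ there is $\eta>0$, depending only on $r_0$ and $\delta$, with the following property. Let $0<\tau\le1$ and let $w$ solve \eqref{Eq:Tau} in a convex open set $\Omega\supset B_3$. Assume that
\begin{enumerate}[(i)]
\item $\tau+\frac12|p|^2\le w(x)$ for all $x\in\Omega$ and $p\in\partial w(x)$,
\item $x_0\in\partial w(x_0)$ and $w(x_0)\le V_\tau(x_0)+\eta$ for some $x_0\in\bar B_1$.
\end{enumerate}
Then $w(x)\le\tau+\frac12(|x|+3r_0)^2$ in $\Omega$.
\end{proposition}

\begin{proof}
By the first assumption, $\sqrt{2(w-\tau)}$ is $1$-Lipschitz in $\Omega$. It therefore suffices to find a point of $\bar B_{r_0}$ at which $w\le\tau+2r_0^2$. Put
\[
\kappa=\frac{r_0^2}8,\qquad K=\max\Big\{\frac2\delta,\frac{128}{r_0^2}\Big\},\qquad g(x)=\mu|x|^{-K},\qquad\eta=\frac\mu2,
\]
where $\mu\in(0,r_0^2)$ will be chosen small. In this proof, $o(1)$ denotes quantities which tend to $0$ with $\mu$ at a rate depending only on $r_0$ and $\delta$. If $|x_0|\le r_0$, then $x_0$ is the required point. So assume that $|x_0|>r_0$.

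\step1 We set up a maximization problem which fixes the center.

Let $H_0(s,p)=\tau+\frac12|p|^2-s$, and let $m$ be the maximum of
\[
H_0(w(x),p)-\tfrac\kappa2|p-x|^2+g(x)\qquad\text{over }r_0\le|x|\le2,\ p\in\partial w(x).
\]
The pair $(x_0,x_0)$ shows that $m\ge\mu/2$. Since $H_0\le0$, and $g\le\mu/4$ on $\partial B_2$, the maximum is not attained on $\partial B_2$. At any maximizing pair $(x,p)$, with $s=w(x)$ and $r=|x|$, we have
\begin{equation}
|H_0|+\tfrac\kappa2|p-x|^2\le g,\qquad\text{so}\qquad p=x+o(1),\quad s=\tau+\tfrac12r^2+o(1). \label{Eq:Pin}
\end{equation}
If $r=r_0$, we are done. It remains to exclude $r_0<r<2$.

\step2 We compute $Q$.

If $r_0<r<2$, then Lemma \ref{Lem:Bern} applies at $x$ with
\[
\theta=1-\kappa,\qquad\beta=\kappa,\qquad h=\tau-s-\tfrac\kappa2|x|^2+g-m.
\]
The vector $p$ which it provides is again maximizing, so \eqref{Eq:Pin} holds for it. From $H=0$ we get $h-\frac\theta2|p|^2=-q$, where $q=(1-\kappa)|p|^2+\kappa\,x\cdot p$. Hence \eqref{Eq:Q} becomes
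\[
Q=(1-\kappa)s(M-I)^2+(s-q)(M-I)+s\nabla^2g-(p\cdot\nabla g)I .
\]
With $B=A-\tau I$ we have $s(M-I)=B+H_0I$. Also $s-q=\tau-\frac12r^2+o(1)$. Writing $\omega=x/r$, we obtain
\[
sQ=(1-\kappa)B^2+\big(\tau-\tfrac12r^2+o(1)\big)B+Z,
\]
where the $o(1)$ term is a scalar and
\[
Z=H_0\big(s-q+(1-\kappa)H_0\big)I+\frac{Kgs}{r^2}\Big[(K+2)s\,\omega\otimes\omega+(p\cdot x-s)I\Big].
\]

\step3 We contradict \eqref{Eq:Bern}.

Let $(A,T)\in\calS_\tau$ and let $b$ be as in \eqref{Eq:TB}. For small $\mu$,
\begin{align*}
\ip T{sQ}&\ge\kappa\ip T{B^2}+\tau b\big(\tfrac12r^2-2\kappa\tau+o(1)\big)+\ip TZ\\
&\ge\kappa\ip T{B^2}+\tfrac18r_0^2\tau b+\ip TZ .
\end{align*}
By \eqref{Eq:Pin} we also have $s/r^2\ge\frac14$ and
\[
\ip TZ\ge-3g+\frac{Kgs}{r^2}J,\qquad J=(K+2)s\,\omega^TT\omega+\tfrac12r^2-\tau+o(1).
\]
If $\tau\le r_0^2/4$, then $J\ge r_0^2/8$. If $b\le\delta/4$, then $T\ge\frac\delta2I$, and since $s\ge\tau$ and $K\ge2/\delta$ we again have $J\ge r_0^2/8$. In both cases
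\[
\ip TZ\ge\big(\tfrac1{32}Kr_0^2-3\big)g\ge g.
\]
In the remaining case, $\frac18r_0^2\tau b\ge\delta r_0^4/128$, whereas $Z$ and $g$ are $o(1)$. Thus, once $\mu$ is small enough,
\[
\ip T{sQ}\ge\kappa\ip T{B^2}+g(x)\quad\text{for all }(A,T)\in\calS_\tau .
\]
This contradicts \eqref{Eq:Bern}.
\end{proof}

From now on $w$ solves \eqref{Eq:Main}, and we write
\[
R(x)=\sqrt{2w(x)}.
\]
On a convex set where $P\le1$, we have $w\ge1$ and $R$ is $1$-Lipschitz.

\begin{proof}[Proof of Theorem \ref{Thm:SMP}]
By \eqref{Eq:Scale} we may assume that $P\le1=P(x_0)$. Let $p_0\in\partial w(x_0)$ attain the maximum in \eqref{Eq:P}, and put
\begin{equation}
R=R(x_0),\quad c=x_0-p_0,\quad\tilde w(x)=R^{-2}w(c+Rx),\quad\tilde x_0=p_0/R. \label{Eq:Resc}
\end{equation}
Then $\tilde w$ solves \eqref{Eq:Tau} with $\tau=R^{-2}\le\frac12$ and satisfies the first assumption of Proposition \ref{Prop:Inward}. Furthermore,
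\begin{equation}
|\tilde x_0|\le1,\qquad\tilde x_0\in\partial\tilde w(\tilde x_0),\qquad\tilde w(\tilde x_0)=\tfrac12,\qquad V_\tau(\tilde x_0)=\tfrac12P(x_0). \label{Eq:Resc2}
\end{equation}
The domain of $\tilde w$ contains $B_4(\tilde x_0)\supset B_3$. Proposition \ref{Prop:Inward} applies for every $r_0$, so $\tilde w\le V_\tau$, with equality at $\tilde x_0$. Lemma \ref{Lem:Touch}, applied to a constant sequence, gives $\tilde w\equiv V_\tau$.
\end{proof}

\subsection{Proof of the Harnack inequality}

We first prove a stable version of Theorem \ref{Thm:SMP}.

\begin{proposition}\label{Prop:Near}
For all $\eps>0$ and $L\ge4$ there is $\eta(\eps,L)>0$ with the following property. Let $w$ solve \eqref{Eq:Main} in $B_{2LR}(x_0)$, where $R=R(x_0)$. If $P\le1$ in this ball and $P(x_0)\ge1-\eta(\eps,L)$, then there is $c\in\bar B_R(x_0)$ such that
\[
|w(x)-V_1(x-c)|\le\eps R^2\quad\text{for }|x-x_0|\le LR .
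\]
\end{proposition}

\begin{proof}
Otherwise there are counterexamples $(w_j,x_j)$ with $P(x_j)\to1$. Rescale them as in \eqref{Eq:Resc}. The resulting functions $\tilde w_j$ are defined in $B_{2L-1}$ and satisfy \eqref{Eq:Resc2}, and $\sqrt{2\tilde w_j}$ is $1$-Lipschitz. Along a subsequence, $\tau_j\to\tau\in[0,\frac12]$, $\tilde x_j\to\tilde x\in\bar B_1$, and $\tilde w_j\to v$ uniformly. Proposition \ref{Prop:Inward} gives $v\le V_\tau$, and \eqref{Eq:Resc2} gives $v(\tilde x)=V_\tau(\tilde x)=\frac12$. By Lemma \ref{Lem:Touch}, $v\equiv V_\tau$. Hence $|\tilde w_j-V_{\tau_j}|\le\eps$ on $\bar B_{L+1}$ for large $j$, a contradiction.
\end{proof}

Fix $\eta_0=\min\{\frac14,\eta(1,15)\}$.

\begin{lemma}\label{Lem:Step}
Let $w$ solve \eqref{Eq:Main} in $B_{30R}(x_0)$, where $R=R(x_0)$. If $P\le1$ in this ball and $P(x_0)\ge1-\eta_0$, then there is a point $x_1$ with
\[
|x_1-x_0|\le15R,\qquad P(x_1)\ge P(x_0),\qquad R(x_1)\ge2R .
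\]
\end{lemma}

\begin{proof}
Let $x'$ maximize $P$ over $\bar B_{15R}(x_0)$, so that $\frac34\le P(x')\le1$. If $R(x')\ge2R$, take $x_1=x'$.

Otherwise $w(x')<2R^2$. Proposition \ref{Prop:Near} gives $\frac12|x'-c|^2\le3R^2$, and so $|x'-x_0|\le4R$. Also $4\sqrt{2w(x')/P(x')}\le10R$. Hence Theorem \ref{Thm:SMP} applies in $B_{15R}(x_0)$. In this ball $w$ is a bubble with $P\equiv P(x')$, and $w\ge\frac38|x-c'|^2$ for some $c'$. Any point $x_1$ of the ball with $|x_1-c'|\ge3R$ has the required properties.
\end{proof}

Repeated use of this lemma produces points $x_k$ and radii $R_k=R(x_k)$ with
\begin{equation}
P(x_k)\ge P(x_0),\qquad2R_k\le R_{k+1}\le16R_k,\qquad|x_k-x_0|\le15R_k. \label{Eq:Chain}
\end{equation}
The construction continues as long as $w$ is a solution with $P\le1$ in $B_{45R_k}(x_0)$.

\begin{proof}[Proof of Theorem \ref{Thm:Harnack}]
By shrinking the ball slightly and using \eqref{Eq:Scale}, we may assume that $\varrho=1$ and that $w$ is a solution near $\bar B_1$. Let $x_0$ maximize $(1-|x|)^2P(x)$ over $\bar B_1$. Put $d=1-|x_0|$ and $\Lambda=P(x_0)/(1-\eta_0)$. Then $P\le\Lambda$ in $B_{\eta_0d/2}(x_0)$.

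The function $\Lambda w(x_0+\cdot/\Lambda)$ is a solution in the ball of radius $\eta_0d\Lambda/2$ about the origin. For this solution,
\[
P\le1,\qquad P(0)=1-\eta_0,\qquad R\le R_*:=\big(2\Lambda\sup_{B_1}w\big)^{1/2}.
\]
If $\eta_0d\Lambda/2\ge45R_*$, then the sequence \eqref{Eq:Chain} starting at the origin is infinite. This contradicts $R_k\le R_*$. Hence $\eta_0d\Lambda/2<45R_*$, and so
\[
P(0)\le d^2P(x_0)\le d^2\Lambda\le C\sup_{B_1}w.\qedhere
\]
\end{proof}

\section{Proof of the Liouville theorem}\label{Sec:Liou}

Condition \eqref{Eq:Cone} enters only through the following lemma. The radial barriers are those used in \cite{LN14} for symmetric cones.

\begin{lemma}\label{Lem:Growth}
Assume (i)--(iv) and \eqref{Eq:Cone}. If $w$ is an entire solution of \eqref{Eq:Main}, then
\[
\sup_{|x|\ge r}\frac{w(x)}{|x|^2}=\max_{|x|=r}\frac{w(x)}{|x|^2}\quad\text{for every }r>0 .
\]
\end{lemma}

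\begin{proof}
By compactness, there is $\gamma>0$ such that $(2+\gamma)\omega\otimes\omega-I\notin\bar\calU$ for all $\omega$. For $r\le|x|<\varrho$ let $\phi=(|x|^{-\gamma}-\varrho^{-\gamma})^{-2/\gamma}$. With $\omega=x/|x|$ and $q=x\cdot\nabla\phi/\phi>2$, one computes
\[
A[\phi]=\frac{\phi^2}{|x|^2}\Big(\frac{q^2}2-q\Big)\big((2+\gamma)\omega\otimes\omega-I\big)\notin\bar\calU .
\]
Thus no positive multiple of $\phi$ touches $w$ from above in $\{r<|x|<\varrho\}$. As $\phi\to\infty$ at $\partial B_\varrho$, the quotient $w/\phi$ attains its maximum on $\partial B_r$. Now let $\varrho\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Liouville}]
In Steps 1--4 we assume \eqref{Eq:Cone} and let $w$ be an entire solution.

\step1 We show that $P$ is bounded.

By Lemma \ref{Lem:Growth}, $w\le C(1+|x|^2)$. Applying Theorem \ref{Thm:Harnack} in $B_\varrho(x)$ and letting $\varrho\to\infty$, we find that $P(x)$ is bounded independently of $x$. By \eqref{Eq:Scale} we may assume that $\sup P=1$. If the supremum is attained, then $w$ is a bubble by Theorem \ref{Thm:SMP}. We suppose that $P<1$ everywhere and derive a contradiction.

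\step2 We show that
\begin{equation}
\lim_{|x|\to\infty}\frac{2w(x)}{|x|^2}=1. \label{Eq:Asym}
\end{equation}

Let $\eps\in(0,1)$. Choose $x_0$ with $P(x_0)\ge1-\min\{\eta_0,\eta(\eps,40)\}$, and consider the infinite sequence \eqref{Eq:Chain}. For large $k$, $B_{40R_k}(x_k)$ contains $\bar B_{16R_k}$. By Proposition \ref{Prop:Near}, there are points $c_k$ with
\[
\big|w(x)-1-\tfrac12|x-c_k|^2\big|\le\eps R_k^2\quad\text{for }|x|\le16R_k .
\]
Taking $x=0$ gives $|c_k|\le2\sqrt\eps R_k$ for large $k$. Hence $|2w/|x|^2-1|\le C\sqrt\eps$ for $R_k\le|x|\le16R_k$, with an absolute constant $C$. These annuli cover a neighborhood of infinity, which proves \eqref{Eq:Asym}.

\step3 We prove a Hopf-type estimate at infinity: there are $\mu,r_1>0$ such that
\begin{equation}
\tilde P:=P+\mu\,\frac{\sqrt w+1}{w}\le1\quad\text{for }|x|\ge r_1. \label{Eq:Hopf}
\end{equation}

Choose $r_1$ so that $w\ge9$ for $|x|\ge r_1$. As $P$ is upper semicontinuous and $P<1$, there is $\mu\in(0,1)$ such that $\tilde P<1$ on $\partial B_{r_1}$. Also $\limsup_{|x|\to\infty}\tilde P\le1$. So if \eqref{Eq:Hopf} fails, then $\tilde P$ attains its maximum $\Lambda>1$ over $\{|x|\ge r_1\}$ at an interior point.

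We apply Lemma \ref{Lem:Bern} at that point with
\[
H=\tfrac12|p|^2+1-\phi(s),\qquad\phi(s)=\Lambda s-\mu(\sqrt s+1).
\]
When $H=0$, formula \eqref{Eq:Q} reads
\[
Q=(sM-|p|^2I)(M-\phi'I)-s\phi''\,p\otimes p,
\]
and $sM=B+\phi I$ with $B=A-I$. Put
\[
t=\tfrac12|p|^2-1=\phi-2,\qquad\gamma=s\phi'-\phi=\mu\big(\tfrac12\sqrt s+1\big).
\]
Then
\[
sQ=(B-tI)(B-\gamma I)-\tfrac\mu4\sqrt s\;p\otimes p .
\]
Since $s\ge9$, we have $t\ge s-\sqrt s-3\ge\frac12\sqrt s+1$. For $(A,T)\in\calS_1$ we have $\ip TB\le0$, and therefore
\begin{align*}
\ip T{sQ}&\ge\ip T{B^2}+t\gamma-\tfrac\mu2\sqrt s\,(t+1)\\
&=\ip T{B^2}+\mu\big(t-\tfrac12\sqrt s\big)\ge\ip T{B^2}+\mu .
\end{align*}
This contradicts \eqref{Eq:Bern} and proves \eqref{Eq:Hopf}.

\step4 We reach a contradiction.

By \eqref{Eq:Hopf} and \eqref{Eq:Asym}, there is $a>0$ such that, for almost every $x$ with $|x|$ large,
\[
|\nabla R|^2=\frac{|\nabla w|^2}{2w}\le1-\frac\mu{\sqrt w}\le\Big(1-\frac a{|x|}\Big)^2 .
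\]
Integration along rays gives $R(x)\le|x|-a\ln|x|+C$. Hence $\max_{|x|=r}2w/|x|^2<1$ for some large $r$. By Lemma \ref{Lem:Growth}, this contradicts \eqref{Eq:Asym}. Thus \eqref{Eq:Cone} is sufficient.

\step5 We show that \eqref{Eq:Cone} is necessary.

Suppose that $2\,\omega\otimes\omega-I\in\bar\calU$ for some $\omega$. We look for a solution depending only on $x\cdot\omega$; compare \cite{CLL}. Fix $t\ge0$ and consider
\[
f(s)=F(s\,\omega\otimes\omega-tI),\qquad s\ge0.
\]
Then $f(0)=0$, and $f(s)/s$ is non-decreasing by \eqref{Eq:Hom} and \eqref{Eq:Ell}. By \eqref{Eq:Finite}, $f(s)\ge\frac s2-t$. So $f(s)=1$ has exactly one root $s=\sigma(t)$, and $0<\sigma(t)\le2t+2$. By uniqueness, $\sigma$ is continuous.

By Peano's theorem, the problem
\[
vv''=\sigma\big(\tfrac12v'^2\big),\qquad v(0)=1,\quad v'(0)=0
\]
has a local $C^2$ solution. It is convex, so $v\ge1$ and $(\ln v)''\le2$. Hence it continues to $[0,\infty)$, and by even reflection to $\RR$. The function $v(x\cdot\omega)$ is an entire solution of \eqref{Eq:Main}. It is not of the form \eqref{Eq:Bubble}, since $n\ge2$.
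\end{proof}

It remains to check the examples.

\begin{proposition}\label{Prop:Ex}
The operators in (a), (b) and (c) of the introduction satisfy (i)--(iv).
\end{proposition}

\begin{proof}
In (c), almost everywhere $DF\ge\delta I$ and $\tr DF=1$. The Cauchy--Schwarz inequality then gives $\ip{DF}{A^2}\ge\ip{DF}A^2=F^2$.

In (a) and (b), it is classical that $\calU$ is convex, that $F$ is smooth and concave in $\calU$, and that (i) and (ii) hold; see \cite{Garding,HL13,Trud}. Concavity and homogeneity give
\begin{equation}
\ip{DF(A)}N\ge F(N)\quad\text{for }A,N\in\calU. \label{Eq:Conc}
\end{equation}
The choice $N=I$ gives $\tr DF\ge1$. Since $DF(I)>0$, we have $\min_\omega F(I+\omega\otimes\omega)>1$, and the choice $N=I+\omega\otimes\omega$ gives \eqref{Eq:Nondeg}. Only the second inequality in \eqref{Eq:Mom} is left.

For (b), let $q_j$ be the quotient of the normalized elementary symmetric functions of orders $j+1$ and $j$, with $q_n=0$. Newton's inequalities give $q_0\ge\dots\ge q_k$ in $\calU$, and $F^{k-l}=q_l\cdots q_{k-1}$. From $\ip{D\sigma_j}{A^2}=\sigma_1\sigma_j-(j+1)\sigma_{j+1}$ we obtain
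\[
\ip{DF}{A^2}=F\,\frac{(n-l)q_l-(n-k)q_k}{k-l}\ge Fq_l\ge F^2 .
\]

For (a), we use G\aa rding's monotonicity theorem \cite{Garding,HL13}. It states that, for each $E\in\calU$,
\[
\mathfrak g(A+tE)=\mathfrak g(E)\prod_{i=1}^k\big(t+\lambda_i^E(A)\big),
\]
where $\lambda_1^E\le\dots\le\lambda_k^E$ are real, are positive on $\calU$, and satisfy $\lambda_i^E(A+E')\ge\lambda_i^E(A)$ for $E'\in\calU$. Let $G=\ln\mathfrak g$ and $A\in\calU$. Then $DG(A)[E]=\sum1/\lambda_i^E(A)$. Hence $D^2G(A)[E,E']\le0$ for $E,E'\in\calU$, and by continuity for $E,E'\in\bar\calU$.

Write $A=\sum a_iE_i$, where the $E_i$ are the projections onto the vectors of an orthonormal eigenbasis. Then $h_{ij}=-D^2G(A)[E_i,E_j]\ge0$. By homogeneity $D^2G(A)[A,A]=-k$, so
\[
-D^2G(A)[I,A^2]-k=\sum_{i,j}h_{ij}(a_j^2-a_ia_j)=\tfrac12\sum_{i,j}h_{ij}(a_i-a_j)^2\ge0 .
\]
Apply this to $A_t=A+tI$, $t\ge0$. The function
\[
\chi(t)=DG(A_t)[A_t^2]-kt=DG(A_t)[A_tA]
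\]
satisfies $\chi'(t)=D^2G(A_t)[I,A_t^2]+k\le0$, and $\chi(t)\to DG(I)[A]$ as $t\to\infty$. Together with \eqref{Eq:Conc}, this gives
\[
\frac{\ip{DF(A)}{A^2}}{F(A)}=\frac{\chi(0)}k\ge\ip{DF(I)}A\ge F(A).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor:Garding}]
Here $DF(I)=\frac1nI$. By \eqref{Eq:Conc}, every matrix in $\bar\calU$ has non-negative trace. Since $\tr(2\,\omega\otimes\omega-I)=2-n<0$, condition \eqref{Eq:Cone} holds. The result follows from Proposition \ref{Prop:Ex} and Theorem \ref{Thm:Liouville}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AMZ} B. Andrews, J. McCoy and Y. Zheng, Contracting convex hypersurfaces by curvature, Calc. Var. Partial Differential Equations 47 (2013).

\bibitem{Barles} G. Barles, A weak Bernstein method for fully nonlinear elliptic equations, Differential Integral Equations 4 (1991).

\bibitem{CGS} L. Caffarelli, B. Gidas and J. Spruck, Asymptotic symmetry and local behavior of semilinear elliptic equations with critical Sobolev growth, Comm. Pure Appl. Math. 42 (1989).

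\bibitem{CLN} L. Caffarelli, Y.Y. Li and L. Nirenberg, Some remarks on singular solutions of nonlinear elliptic equations III: viscosity solutions including parabolic operators, Comm. Pure Appl. Math. 66 (2013).

\bibitem{CGY} S.-Y. A. Chang, M. Gursky and P. Yang, An a priori estimate for a fully nonlinear equation on four-manifolds, J. Anal. Math. 87 (2002).

\bibitem{CLL} B.Z. Chu, Y.Y. Li and Z. Li, Liouville theorems for conformally invariant fully nonlinear equations. I, arXiv:2311.07542.

\bibitem{CFP} G. Ciraolo, A. Farina and C. C. Polvara, Classification results, rigidity theorems and semilinear PDEs on Riemannian manifolds: a $P$-function approach, preprint (2024).

\bibitem{Clarke} F. H. Clarke, Optimization and Nonsmooth Analysis, Wiley, 1983.

\bibitem{CIL} M. G. Crandall, H. Ishii and P.-L. Lions, User's guide to viscosity solutions of second order partial differential equations, Bull. Amer. Math. Soc. 27 (1992).

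\bibitem{Garding} L. G\aa rding, An inequality for hyperbolic polynomials, J. Math. Mech. 8 (1959).

\bibitem{GNN} B. Gidas, W.-M. Ni and L. Nirenberg, Symmetry and related properties via the maximum principle, Comm. Math. Phys. 68 (1979).

\bibitem{HL13} F. R. Harvey and H. B. Lawson, G\aa rding's theory of hyperbolic polynomials, Comm. Pure Appl. Math. 66 (2013).

\bibitem{HL24} F. R. Harvey and H. B. Lawson, A definitive majorization result for nonlinear operators, arXiv:2407.05408.

\bibitem{IL} H. Ishii and P.-L. Lions, Viscosity solutions of fully nonlinear second-order elliptic partial differential equations, J. Differential Equations 83 (1990).

\bibitem{Le} P. Le, Critical anisotropic $p$-Laplace equations without finite energy: classification and a Schoen-type Harnack inequality, arXiv:2610.00337.

\bibitem{LiLi03} A. Li and Y.Y. Li, On some conformally invariant fully nonlinear equations, Comm. Pure Appl. Math. 56 (2003).

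\bibitem{LiLi05} A. Li and Y.Y. Li, On some conformally invariant fully nonlinear equations. II. Liouville, Harnack and Yamabe, Acta Math. 195 (2005).

\bibitem{LN14} Y.Y. Li and L. Nguyen, Harnack inequalities and B\^ocher-type theorems for conformally invariant, fully nonlinear degenerate elliptic equations, Comm. Pure Appl. Math. 67 (2014).

\bibitem{LNW18} Y.Y. Li, L. Nguyen and B. Wang, Comparison principles and Lipschitz regularity for some nonlinear degenerate elliptic equations, Calc. Var. Partial Differential Equations 57 (2018).

\bibitem{LNW} Y.Y. Li, L. Nguyen and B. Wang, Towards a Liouville theorem for continuous viscosity solutions to fully nonlinear elliptic equations in conformal geometry, arXiv:1901.03646.

\bibitem{Obata} M. Obata, The conjectures on conformal transformations of Riemannian manifolds, J. Differential Geom. 6 (1971).

\bibitem{Trud} N. S. Trudinger, On the Dirichlet problem for Hessian equations, Acta Math. 175 (1995).

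\bibitem{Viac} J. Viaclovsky, Conformal geometry, contact geometry, and the calculus of variations, Duke Math. J. 101 (2000).

\bibitem{Wang} X. Wang, Uniqueness results on a geometric PDE in Riemannian and CR geometry revisited, Math. Z. 301 (2022).

\bibitem{WYZ} T. Wu, J. Yan and H. Zhu, The $m$-Laplace equation with a gradient term II: classification in the second critical case, arXiv:2609.33583.

\bibitem{Zhang} Y. R.-Y. Zhang, Critical $p$-Laplace equations with monotone coefficients: Liouville classification and a Schoen-type Harnack inequality, arXiv:2608.09113.

\end{thebibliography}

\end{document}
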